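\documentclass[a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{teo}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rmk}{Remark}
\newtheorem{exm}{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathbb C}

\begin{document}

\title{First integrals of Hamiltonians extended in several dimensions: classification by reflection groups and quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chanu, Degiovanni and Rastelli constructed first integrals of arbitrarily high degree for Hamiltonians obtained by adding one degree of freedom to a Hamiltonian $L$ on a Poisson manifold. We add any number $r$ of degrees of freedom and consider $H=\frac12p\cdot p+\alpha(u)L$, with $\alpha$ meromorphic on $\C^r$. The power of a first-order operator used in their construction is replaced by an arbitrary polynomial operator. We prove that a first integral of this kind exists if and only if $\alpha$ is a rational or trigonometric Calogero--Moser potential of a reflection group, with integer multiplicities subject to a parity condition, and we give the integral explicitly. When the orbits of $L$ are relatively compact, no form of the integral has to be assumed beyond polynomiality in $p$. For every finite Coxeter group the extension preserves maximal superintegrability, also with a harmonic term. Finally, we quantize the integrals, in all degrees, as differential operators.
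\end{abstract}

\section{Introduction}

Hamiltonian systems with polynomial first integrals of high degree have been studied intensively since the discovery of the Tremblay--Turbiner--Winternitz (TTW) family \cite{TTW}. Many of them are \emph{extensions} $H=\frac12p_u^2+\alpha(u)L+\beta(u)$ of a simpler Hamiltonian $L$, in the sense of Chanu, Degiovanni and Rastelli \cite{CDR11}. In \cite{CDR12} these authors proved that, on any Poisson manifold, $(p_u+\gamma(u)X_L)^m(G)$ is a first integral of $H$ exactly when $X_L^2G=-2m(cL+L_0)G$ and $\alpha,\beta,\gamma$ belong to a short list. For $c\neq0$, the function $\alpha$ is the inverse square of a linear, circular or hyperbolic function. Rational parameters and oscillator terms were added in \cite{CDRraz,CDRttw}. The case $c\ne0$ with linear warping function was quantized in \cite{CR17}, by operators that depend on the eigenvalues and act on separated eigenfunctions. The review \cite{CR24} describes the present state of the theory and lists a general quantization procedure as missing. In all these works an extension adds one variable $u$, and several variables are reached only by iteration.

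In this paper $u$ ranges over a Euclidean space of any dimension $r$. We determine all meromorphic $\alpha$ for which the construction works, with $(p_u+\gamma X_L)^m$ replaced by any polynomial in the momenta and $X_L$. The answer is given by the finite and affine reflection groups, and the case $c\neq0$ of \cite{CDR12} corresponds to the groups of rank one.

Several ingredients are known. Obtaining symmetries by pairing shift and ladder operators is the method of \cite{KKM}, and of Kuru, Negro and coauthors as developed in \cite{CR17}. The Lax pair we use is the universal one of Bordner, Corrigan, Manton and Sasaki \cite{BCS,BMS}. The shift operators are those of Opdam \cite{Op}, obtained by Heckman's method \cite{He}. Superintegrability of the rational Calogero--Moser system is due to Wojciechowski \cite{Wo} and, for all Coxeter groups, to \cite{CFS}. Its Eisenhart lift was studied in \cite{Ga}, where the Killing tensors are lifts of the known integrals; the integrals constructed here depend on the added angle. That polar sets must be hyperplanes, and that hyperplanes force reflection symmetry, has been shown for certain commuting quantum operators in \cite{BV,Ta}. Our problem is classical, and we assume nothing on the form of the poles or on the leading coefficients. To our knowledge, the extension theorem for $r>1$, the classification and the resulting superintegrable systems are new.

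In Sec.~\ref{due} we set up the problem and state the main theorems. In Sec.~\ref{tre} we construct the first integrals, and in Sec.~\ref{quat} we prove that no other $\alpha$ is possible. Sec.~\ref{cinq} contains the superintegrable systems, among them an analogue of the TTW system for each finite Coxeter group. Sec.~\ref{sei} deals with quantization.

\section{Multi-dimensional extensions on a Poisson manifold}\label{due}

Let $L$ be a real Hamiltonian on a Poisson manifold $M$, with vector field $X_L$. Let $N\subset\mathbb R^r$ be open and connected, with canonical coordinates $(u,p)$ on $T^*N$. The dot denotes the Euclidean product, extended bilinearly to $\C^r$. On $T^*N\times M$ we consider
\begin{equation}\label{H}
H=\tfrac12\,p\cdot p+\alpha(u)L+\beta(u),\qquad \alpha\not\equiv0,
\end{equation}
whose vector field is $X_H=p\cdot\partial_u-(L\nabla\alpha+\nabla\beta)\cdot\partial_p+\alpha X_L$. Functions may be complex valued. If $H$ is real, the real and imaginary parts of a first integral are first integrals.

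We treat the case $c\neq0$ of \cite{CDR12}. After replacing $L$ by $(L+L_0/c)/(mc)$, the condition on $G\in\mathcal F(M)$ becomes
\begin{equation}\label{G}
X_L^2G=-2LG,\qquad X_LG\not\equiv0.
\end{equation}
For a polynomial $U=\sum_jU_j(u,p)\xi^j$ in $(p,\xi)$, with coefficients smooth in $u$, we put
$$U(G)=\sum_jU_j\,X_L^jG .$$
By (\ref{G}), this includes operators that depend polynomially on $L$. We also put
\begin{equation}\label{D}
X=p\cdot\partial_u+\tfrac12\xi^2\,\nabla\alpha\cdot\partial_p,\qquad \D=X+\xi\alpha .
\end{equation}

\begin{lem}\label{red}
Let $G$ satisfy (\ref{G}) and let $U\neq0$. Then $U(G)$ is not a function of $H$ and of the first integrals of $L$. It is a first integral of $H$ if and only if $\D U=\nabla\beta\cdot\partial_pU$. In that case the homogeneous part $F$ of highest degree of $U$ in $(p,\xi)$ satisfies $\D F=0$.
\end{lem}

\begin{proof}
Suppose $P(X_L)G=0$ for a non-zero polynomial $P$, and write $P(\xi)P(-\xi)=\tilde P(\xi^2)$. Then $\tilde P(-2L)X_LG=0$, so $L$ is locally constant where $X_LG\ne0$, which is absurd. Hence $U\mapsto U(G)$ is injective. In particular $X_LU(G)=(\xi U)(G)\not\equiv0$, whereas $X_L$ annihilates $H$ and the first integrals of $L$.

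Since $LX_L^jG=-\frac12X_L^{j+2}G$, we have $X_HU(G)=(\D U-\nabla\beta\cdot\partial_pU)(G)$. Finally, $\D$ raises the degree in $(p,\xi)$ by one and $\nabla\beta\cdot\partial_p$ lowers it.
\end{proof}

A hyperplane $\Pi\subset\C^r$ is non-isotropic if it has an equation $x_\Pi=0$ with $x_\Pi=a\cdot u-t$ and $a\cdot a=1$. We denote by $s_\Pi$ the orthogonal reflection in $\Pi$, and by $s_a$ its linear part.

\begin{defi}\label{ms}
A \emph{mirror system} is a non-empty, locally finite set $\A$ of non-isotropic hyperplanes of $\C^r$ such that
\begin{enumerate}
\item every $s_\Pi$, $\Pi\in\A$, maps $\A$ onto itself;
\item for each $\Pi\in\A$, the mirrors parallel to $\Pi$ are either $\Pi$ alone or the hyperplanes $x_\Pi\in\tau\mathbb Z$, for some complex $\tau\ne0$.
\end{enumerate}
A \emph{weight} is a function on $\A$ invariant under the reflections. A weight $k$ is \emph{admissible} if its values are positive integers, of equal parity on parallel mirrors. We put
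\begin{equation}\label{ak}
\alpha_k=\sum_{\Pi\in\A}\frac{k_\Pi^2}{x_\Pi^2}.
\end{equation}
\end{defi}

These are the Calogero--Moser potentials of rational and trigonometric (or hyperbolic) type; see Remark \ref{roots}. We call $\alpha$ \emph{meromorphic} if it is the restriction to $N$ of a meromorphic function on $\C^r$.

\begin{teo}\label{main}
Let $G$ satisfy (\ref{G}) and let $\alpha$ be meromorphic.
\begin{enumerate}
\item If for some $\beta$ the Hamiltonian (\ref{H}) has a first integral $U(G)$ with $U\neq0$, then $\alpha=\alpha_k$ for an admissible weight $k$ on a mirror system.
\item Conversely, if $\alpha=\alpha_k$ with $k$ admissible and $\beta=0$, then $U_k(G)$ is a first integral of $H$, where $U_k$ is the polynomial (\ref{Uk}) below.
\end{enumerate}
\end{teo}

Under a compactness assumption, both the form $U(G)$ and the equation for $G$ are forced.

\begin{teo}\label{free}
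Let the orbits of $X_L$ be relatively compact in $M$, let $\alpha$ be meromorphic and let $\beta=0$. The following are equivalent:
\begin{enumerate}
\item $H$ has a first integral $K$, polynomial in $p$ with coefficients smooth on $N\times M$, such that $X_LK\not\equiv0$;
\item for some real $c\neq0$ we have $c\alpha=\alpha_k$ with $k$ admissible, and $X_L^2G=-2cLG$ has a solution with $X_LG\not\equiv0$.
\end{enumerate}
\end{teo}

\begin{rmk}
Every $\alpha$ in \cite{CDR12} is meromorphic. The hypothesis cannot be dropped, since for $r=1$ the metrics of Matveev--Shevchishin and Valent \cite{MS,Va} give further local solutions. We do not classify these, nor the functions $\beta$ compatible with a given $\alpha_k$.
\end{rmk}

\section{Explicit expression of the first integrals}\label{tre}

We begin with two facts about mirrors. Let $R$ be the set of their unit normals, and let $R_+$ contain one normal from each pair $\pm a$.

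\begin{lem}\label{fin}
Let $\A$ be a locally finite set of non-isotropic hyperplanes satisfying condition 1 of Definition \ref{ms}. Then $R$ is finite and, after a complex orthogonal transformation, real.
\end{lem}

\begin{proof}
Mirrors with linearly independent normals have a common point. The reflections in the mirrors through that point form a finite set of involutions closed under conjugation, so they generate a finite group (Dietzmann's lemma). A finite subgroup of $O(r,\C)$ is conjugate to a subgroup of $O(r,\mathbb R)$. Hence $a\cdot b$ is real for all $a,b\in R$, and we may assume that a basis of the span of $R$, chosen in $R$, is real. Then all of $R$ is real.

Suppose $R$ is infinite. It then contains infinitely many vectors with mutual angles less than $\pi/6$. Let $a,b$ be two of them, spanning a plane $P$. The order of $s_as_b$ exceeds $5$, which does not happen in the irreducible finite Coxeter groups of rank three. So every normal outside $P$ is orthogonal to $P$, and all our vectors lie in $P$.

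Take mirrors $\Pi_1,\Pi_2$ with normals $a,b$. By local finiteness there is a mirror $\Pi_3$, with normal in $P$ and not parallel to $\Pi_1$, which misses $\Pi_1\cap\Pi_2$. The rotations $s_{\Pi_1}s_{\Pi_2}$ and $s_{\Pi_1}s_{\Pi_3}$ of $P\otimes\C$ have different centres, so their commutator is a non-zero translation. Its conjugates form an infinite bounded set of translations preserving $\A$. Their differences include arbitrarily short non-zero translations in $P\otimes\C$, each of which moves $\Pi_1$ or $\Pi_2$. This contradicts local finiteness.
\end{proof}

\begin{lem}\label{liou}
Let $\A$ be a mirror system, and let $f$ be entire and bounded outside the $\varepsilon$-neighbourhood of the mirrors for each $\varepsilon>0$. Then $f$ is constant. Moreover, there are points arbitrarily far from the mirrors.
\end{lem}

\begin{proof}
A complex line transversal to all mirrors meets them in a finite union of points and arithmetic progressions. So it contains points arbitrarily far from them. Also, for $\varepsilon$ small, each point of the line is the centre of a circle avoiding the $\varepsilon$-neighbourhood. By the maximum principle and Liouville's theorem, $f$ is constant on every such line.
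\end{proof}

\begin{rmk}\label{roots}
A mirror system splits into mutually orthogonal irreducible ones. In an irreducible one, choose the origin on mirrors whose normals form a simple system. Then each direction has a mirror through the origin. Let $\tau_a$ be the step in direction $a$, with $\tau_a=0$ for a single mirror. The translation by $2\tau_aa$ gives $2\tau_a(a\cdot b)\in\tau_b\mathbb Z$. So either all steps vanish and $\A$ belongs to a finite Coxeter group, or all are non-zero real multiples of one complex number and $\A$ is the rescaled arrangement of an affine Weyl group \cite{Bo}. With $S_\kappa(x)=\sin(\sqrt\kappa x)/\sqrt\kappa$ and $S_0(x)=x$, we get
$$
\alpha_k=\sum_{\varrho\in\Phi_+}\frac{k_\varrho^2\;\varrho\cdot\varrho}{S_\kappa^2(\varrho\cdot u)} ,
$$
where $\Phi$ is a root system, crystallographic if $\kappa\neq0$. In the affine types $C_r$ and $A_1$, consecutive parallel mirrors may carry different weights, and this gives the $BC_r$ potentials.
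\end{rmk}

Let $\nu$ be any weight. For $a\in R$, let $\gamma_a=\sum\nu_\Pi/x_\Pi$, summed symmetrically over the mirrors with normal $a$. Thus $\gamma_a=\nu_\Pi/x_\Pi$ for a single mirror. For a progression with alternating weights $\nu_0,\nu_1$,
$$
\gamma_a=\frac{\pi}{2\tau}\Big(\nu_0\cot\frac{\pi x_\Pi}{2\tau}-\nu_1\tan\frac{\pi x_\Pi}{2\tau}\Big).
$$
A prime denotes the derivative with respect to $a\cdot u$. We have $\gamma_{-a}=-\gamma_a$, and $\gamma_b(s_\Pi u)=\gamma_{s_ab}(u)$ if $\Pi$ has normal $a$. Summing over the mirrors with normal $a$,
\begin{equation}\label{gam}
\gamma_a'=-\sum\frac{\nu_\Pi}{x_\Pi^2},\qquad \gamma_a^2=\sum\frac{\nu_\Pi^2}{x_\Pi^2}+\mathrm{const}.
\end{equation}

We introduce an auxiliary variable $\mu\in\C^r$ and let $s_a$ act on polynomials in $\mu$, leaving $u$ and $p$ fixed. Following \cite{BCS}, we put
\begin{equation}\label{Y}
A=\frac12\sum_{a\in R_+}\gamma_a'\,s_a,\qquad B=\sum_{a\in R_+}\gamma_a\,(a\cdot\mu)\,s_a,\qquad Y=p\cdot\mu+B .
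\end{equation}
The next identity is the basis of the Lax pair of \cite{BCS}. We include a proof that covers all mirror systems at once.

\begin{lem}\label{lax}
$[B,A]=\sum_{a\in R_+}\gamma_a\gamma_a'\,(a\cdot\mu)$.
\end{lem}

\begin{proof}
We have
$$
[B,A]=\frac12\sum_{a,b\in R_+}\big((\gamma_a\gamma_b'\,a-\gamma_b\gamma_a'\,s_ab)\cdot\mu\big)\,s_as_b ,
$$
and the terms $a=b$ give the right-hand side. Each summand is even in $a$ and in $b$.

Fix a product $w=s_as_b\neq1$. It is a rotation of a plane $P$; let $\mathsf r$ be a rotation of $P$ with $\mathsf r^2=w$. The pairs with product $w$ are, up to signs, those with $b\in P$ and $a=\mathsf rb$. For them $s_ab=-\mathsf ra$. So the coefficient of $w$ is $\frac12(\mathsf r\nabla f)\cdot\mu$, where
$$f=\sum\gamma_b\,\gamma_{\mathsf rb}$$
is summed over the $b\in R_+\cap P$ with $\mathsf rb\in R$. The function $f$ has at most simple poles, on mirrors with normal in $P$. The reflection in such a mirror conjugates $\mathsf r$ into $\mathsf r^{-1}$, and hence preserves $f$. So the poles are absent, and $f$ is constant by Lemma \ref{liou}.
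\end{proof}

For polynomials $\phi,f$ in $\mu$, homogeneous of degree $d$, let $\langle\phi,f\rangle=\phi(\partial_\mu)f/d!$. Then $\langle\phi,s_af\rangle=\langle s_a\phi,f\rangle$ and $\langle\phi,(p\cdot\mu)^d\rangle=\phi(p)$.

The reflections permute the directions in $R_+$. For an orbit $O\subset R_+$, let $\pi_O=\prod_{a\in O}a\cdot\mu$. We have $s_a\pi_O=-\pi_O$ for $a\in O$, and $s_a\pi_O=\pi_O$ otherwise, because $s_a$ exchanges in pairs the factors that are neither parallel nor orthogonal to $a$. We define
\begin{equation}\label{S}
\Sigma_O(\nu)=\langle\pi_O,\;Y^{|O|}1\rangle .
\end{equation}
This is a homogeneous polynomial in $(p,\nu)$, equal to $\pi_O(p)$ for $\nu=0$.

\begin{prop}\label{shift}
Let $\alpha=\alpha_k$, and let $\nu$ be a weight with $\nu_\Pi^2=\xi^2k_\Pi^2$. Then $XY=[Y,A]$ and
$$X\Sigma_O(\nu)=\Big(\sum_{a\in O}\gamma_a'\Big)\Sigma_O(\nu).$$
\end{prop}

\begin{proof}
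By (\ref{gam}), $Xp=\sum\gamma_a\gamma_a'\,a$, so $X(p\cdot\mu)=[B,A]$ by Lemma \ref{lax}. From $[p\cdot\mu,s_a]=2(a\cdot p)(a\cdot\mu)s_a$ we get $XB=[p\cdot\mu,A]$. Hence $XY=[Y,A]$ and $X(Y^d)=Y^dA-AY^d$. It remains to use $A1=\frac12\sum_a\gamma_a'$ and $A\pi_O=\big(\frac12\sum_a\gamma_a'-\sum_{a\in O}\gamma_a'\big)\pi_O$.
\end{proof}

Now let $k$ be admissible. On the mirrors with normals in $O$ it takes values $k_O^+\geq k_O^-$, possibly equal. Let $\eta$ be the weight equal to $-1$ where $k=k_O^-<k_O^+$, and to $1$ elsewhere. We put
\begin{equation}\label{Uk}
U_k=\prod_O\ \Sigma_O(\xi k)^{(k_O^++k_O^-)/2}\ \Sigma_O(\xi\eta k)^{(k_O^+-k_O^-)/2}.
\end{equation}
The exponents are integers by the parity condition. At $\xi=0$ we have $U_k=\prod_O\pi_O(p)^{k_O^+}\neq0$.

\begin{proof}[Proof of Theorem \ref{main}, part 2]
By Proposition \ref{shift} and (\ref{gam}), a mirror $\Pi$ with normal in $O$ contributes to $XU_k/U_k$ the term
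$$
-\frac{\xi k_\Pi}{x_\Pi^2}\Big(\frac{k_O^++k_O^-}2+\eta_\Pi\frac{k_O^+-k_O^-}2\Big)=-\frac{\xi k_\Pi^2}{x_\Pi^2}.
$$
Hence $\D U_k=0$, and Lemma \ref{red} applies.
\end{proof}

\begin{exm}
Let $T_\kappa=S_\kappa/S_\kappa'$. For $r=1$ and constant weight $m$ we find $\alpha_k=m^2/S_\kappa^2(u)$ and $U_k=(p+m\xi/T_\kappa(u))^m$. This is the case $c\neq0$ of \cite{CDR12}, in the normalization (\ref{G}).
\end{exm}

\begin{exm}\label{A}
In type $A$, with $\alpha=\sum_{i<j}2k^2/S_\kappa^2(u_i-u_j)$, a solution can be written with the Lax matrices of Moser \cite{Mo}. Let $\mathcal L_{ii}=p_i$ and, for $i\ne j$,
$$\mathcal L_{ij}=\frac{k\xi}{T_\kappa(u_i-u_j)},\qquad \mathcal M_{ij}=-\frac{k\xi}{S^2_\kappa(u_i-u_j)} .$$
Fix the diagonal of $\mathcal M$ by $\mathcal Me=0$, where $e=(1,\dots,1)^T$. Then $X\mathcal L=[\mathcal L,\mathcal M]$, so $X(\mathcal L^je)=-\mathcal M\mathcal L^je$. Since $k\operatorname{tr}\mathcal M=\xi\alpha$, the polynomial
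$$U=\det(e,\mathcal Le,\dots,\mathcal L^{r-1}e)^k$$
satisfies $\D U=0$. The same determinant occurs as a semi-invariant in the theory of Cherednik algebras \cite{GG}.
\end{exm}

\section{Characterisation of the extended Hamiltonians}\label{quat}

We now prove part 1 of Theorem \ref{main}. By Lemma \ref{red}, the equation $\D F=0$ has a non-zero solution $F=\sum_{j=0}^d\xi^jF_j$, homogeneous of degree $d$ in $(p,\xi)$. Setting $F_{-1}=F_{d+1}=0$, the equation reads
\begin{equation}\label{rec}
p\cdot\partial_uF_0=0,\qquad p\cdot\partial_uF_{j+1}=-\alpha F_j-\tfrac12\nabla\alpha\cdot\partial_pF_{j-1}\quad(0\le j\le d).
\end{equation}

This system is of finite type. Indeed, $p\cdot\partial_u$ is injective on polynomials homogeneous of degree $d+1$ in $u$ and of degree at most $d$ in $p$, being a raising operator of $\mathfrak{sl}_2$ acting on vectors of negative weight. So, for $f$ of degree at most $d$ in $p$, the $u$-derivatives of order $d+1$ of the coefficients of $f$ are constant linear combinations of derivatives of order $d$ of the coefficients of $p\cdot\partial_uf$. There are two consequences.
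\begin{enumerate}
\item[(a)] The kernel of $p\cdot\partial_u$ on such $f$ is finite-dimensional and consists of polynomials in $u$. In particular, $F_0$ is a polynomial.
\item[(b)] The $d$-jet $J$ of $F$ satisfies a linear system $\partial_iJ=\Omega_iJ$, whose entries are affine functions of finitely many derivatives of $\alpha$. Integrating along rays, $F$ extends holomorphically to any complex ball on which $\alpha$ is holomorphic and at whose centre $F$ is defined. If holomorphic functions $\alpha_i$ converge on a ball, then corresponding solutions of degree $d$, normalized by $|J|=1$ at the centre, subconverge to a non-zero solution for the limit.
\end{enumerate}

Let $\mathcal P$ be the polar hypersurface of $\alpha$. We choose $F$ of least degree among the non-zero homogeneous local solutions in $\C^r\setminus\mathcal P$. Then $F_0\neq0$, since otherwise $F/\xi$ would be a solution. For the same reason, a solution of degree $d$ is determined by $F_0$. As $F_0$ is a polynomial, the analytic continuation of $F$ is single-valued on $\C^r\setminus\mathcal P$. By induction on $j$, the derivatives of order $d+1$ of $F_j$, and so $F_j$ itself, are meromorphic at the smooth points of $\mathcal P$.

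The first step is a bound obtained by rescaling, in the manner of Brody \cite{Br} and of \cite{PQS}.

\begin{lem}\label{est}
There is $C=C(r,d)$ such that $|\alpha(u)|\leq C\operatorname{dist}(u,\mathcal P)^{-2}$, where the distance is the Hermitian one. In particular $\mathcal P\neq\emptyset$, and the poles have order at most two.
\end{lem}

\begin{proof}
For complex $\varepsilon\ne0$, the equation $\D F=0$ is preserved by
$$\alpha\mapsto\varepsilon^2\alpha(u_0+\varepsilon u),\qquad F\mapsto F(u_0+\varepsilon u,p,\varepsilon\xi).$$
If the bound failed, there would be functions $\alpha_i$, holomorphic near the closed unit ball and admitting solutions of degree $d$, with $|\alpha_i(0)|\to\infty$. Let $(1-|u|)^2|\alpha_i(u)|$ attain its maximum $M_i$ at $u_i$, and rescale about $u_i$ with $\varepsilon^2=1/\alpha_i(u_i)$. The rescaled functions equal $1$ at the origin and are bounded by $4$ for $|u|\le\frac12\sqrt{M_i}$. Since $M_i\to\infty$, a subsequence converges to a bounded entire function, hence to $1$. By (b), $p\cdot\partial_uF+\xi F=0$ has a non-zero solution polynomial in $\xi$. The highest power of $\xi$ shows that this is impossible.
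\end{proof}

\begin{lem}\label{pole}
Every irreducible component of $\mathcal P$ is a non-isotropic hyperplane $\Pi$. Near the points of $\Pi$ that lie on no other component, $\alpha-k^2/x_\Pi^2$ is holomorphic for an integer $k=k_\Pi$ with $1\leq k\leq d$.
\end{lem}

\begin{proof}
Near a smooth point, let $\mathcal P=\{\phi=0\}$ with $d\phi\ne0$, and write $\alpha=c/\phi^2$ with $c$ holomorphic. The polynomial $F_0$ is constant along the lines $u+tp$, so it is non-zero for generic $u\in\mathcal P$ and $p$. By (\ref{rec}), $\alpha(u+tp)$ is then the $t$-derivative of $-F_1/F_0$, and its residue at $t=0$ vanishes. Writing $\partial=p\cdot\partial_u$, this gives
$$c\;\partial^2\phi=\partial c\;\partial\phi\qquad\text{on }\mathcal P,\text{ for all }p .$$
If $c$ vanished on $\mathcal P$, so would $dc$, and there would be no pole. Hence $\partial^2\phi=0$ for all tangent $p$, and the component is a hyperplane $\Pi$. Taking $\phi=x=a\cdot u-t$ affine, we get $dc=0$ on $\Pi$. So $\alpha=c/x^2+{}$holomorphic, with a constant $c\neq0$.

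The operator $p\cdot\partial_u$ raises the order of a pole by exactly one. So (\ref{rec}) shows that $F_j$ has a pole of order at most $j$. Therefore $F$ is a polynomial in $p$ and $z=\xi/x$, with holomorphic coefficients. Let $f$ be its value at $x=0$ for fixed $z$; it is non-zero because $f|_{z=0}=F_0|_\Pi$. With $q=a\cdot p$, the most singular part of $\D F=0$ is
\begin{equation}\label{lead}
(q\,\partial_z+cz\,a\cdot\partial_p)f=cf .
\end{equation}
If $a\cdot a=0$, the linear vector field on the left is nilpotent and has no non-zero eigenvalue on polynomials. So we may take $a\cdot a=1$.

Write $c=k^2$ and $\zeta_\pm=q\pm kz$. The vector field is $k(\zeta_+\partial_{\zeta_+}-\zeta_-\partial_{\zeta_-})$. Hence $k$ is an integer, which we take positive, and
\begin{equation}\label{f}
f=\zeta_+^k\,\varphi(y,p_\perp,h),\qquad h=\zeta_+\zeta_-=q^2-k^2\xi^2/x^2 .
\end{equation}
Here $\varphi$ is polynomial in $(p_\perp,h)$, and $(y,p_\perp)$ are the components of $(u,p)$ along $\Pi$. In particular $k\le d$.
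\end{proof}

\begin{lem}\label{sym}
Let $\Pi$ and $k$ be as in Lemma \ref{pole}, and let $\sigma:(x,q)\mapsto(-x,-q)$ be the lift of $s_\Pi$, with $\xi$ fixed. Then $\alpha\circ s_\Pi=\alpha$ and $F\circ\sigma=(-1)^kF$.
\end{lem}

\begin{proof}
Suppose that the part $\delta$ of $\alpha$ which is odd in $x$ is non-zero. Then $\delta=\delta_0(y)x^e+\dots$, with $e\geq1$ odd and $\delta_0\not\equiv0$. Put
$$\D^-=\xi\delta+\tfrac12\xi^2\nabla\delta\cdot\partial_p,\qquad \D^+=\D-\D^-,\qquad F^\pm=\tfrac12\big(F\pm(-1)^kF\circ\sigma\big).$$
The operator $\D^+$ commutes with $\sigma$ and $\D^-$ anticommutes with it. Hence
\begin{equation}\label{pm}
\D^+F^-=-\D^-F^+ .
\end{equation}

We expand by degree in $(x,\xi)$. By (\ref{f}), the lowest term of $F^+$ is $f$, of degree $0$. The lowest term of $\D^+$ has degree $-1$ and equals
$$\D_0=X_0+k^2\xi/x^2,\qquad X_0=q\,\partial_x-k^2\xi^2x^{-3}\partial_q .$$
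Equation (\ref{lead}) says that $\D_0f=0$. The lowest term of $\D^-F^+$ is
$$\delta_0\big(\xi x^ef+\tfrac e2\xi^2x^{e-1}f_q\big),$$
of degree $e+1$. It is non-zero, as its lowest power of $\xi$ shows. So $F^-\neq0$, and its lowest term $\psi$ has degree at most $e+2$.

The function $\theta=\psi/f$ is rational in $(x,q)$ and odd under $\sigma$, and $\D_0\psi=fX_0\theta$. Fix generic values of $y,p_\perp,\xi,h$. The curve $q^2=h+k^2\xi^2/x^2$ is irreducible and $\sigma$-invariant, and on it $X_0=q\,d/dx$. If $\psi$ had degree less than $e+2$, then (\ref{pm}) would give $X_0\theta=0$. Thus $\theta$ would be constant and odd on these curves, hence zero. So the degree is $e+2$.

By (\ref{f}), on the curve we have $f_q/f=\lambda q-k^2\xi/(hx)$, where $\lambda=k/h+2\varphi_h/\varphi$ is constant. With $\rho=k^2\xi^2/h$, the lowest terms of (\ref{pm}) give
$$
d\theta=-\delta_0\,\xi\Big(x^e-\frac e2\,\rho\,x^{e-2}\Big)\frac{dx}{q}-\frac e2\,\delta_0\,\xi^2\lambda\,x^{e-1}dx .
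$$
Near $x=\infty$ we have $1/q=h^{-1/2}\sum_jb_j\rho^jx^{-2j}$, with $b_j=\binom{-1/2}{j}$. For $l=(e+1)/2$, the coefficient of $dx/x$ in $d\theta$ is
$$-\delta_0\,\xi\,h^{-1/2}\rho^{\,l}\Big(b_l-\frac e2\,b_{l-1}\Big).$$
It is non-zero, because $b_l$ and $b_{l-1}$ have opposite signs. But the differential of a rational function has no residues. Hence $\delta=0$.

By (\ref{f}), $F_0\circ\sigma=(-1)^kF_0$ on $\Pi$. Both sides are constant along lines, so the identity holds everywhere. Then $F$ and $(-1)^kF\circ\sigma$ are solutions with the same $F_0$, and they coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 1]
Let $\A$ be the set of components of $\mathcal P$. It is non-empty and locally finite. By Lemma \ref{sym}, both $\A$ and $k$ are invariant under the reflections, and by Lemma \ref{fin} the set $R$ is finite.

Fix $\Pi\in\A$ with normal $a$. Let $T$ be the set of $t\in\C$ for which $\{x_\Pi=t\}\in\A$, and let $\Lambda$ be the group generated by $T$. The translations by $2ta$, $t\in T$, are products of two reflections, so $T+2\Lambda=T$. Hence $\Lambda$ is a lattice of rank at most two, and $T=\Lambda$ if the rank is at most one.

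By Lemma \ref{sym}, each of these translations multiplies $F$ by $(-1)^{k+k'}$, where $k,k'$ are the weights of the two mirrors. Since $F_0$ is a non-zero polynomial, the sign is $+$. So $k$ has equal parity on parallel mirrors. Moreover, if $\Lambda\neq0$, then $F_0$ does not depend on $x_\Pi$.

Suppose that $\Lambda$ has rank two. For generic $(u,p)$, the function $t\mapsto F_1(u+ta,p)/F_0(u,p)$ is elliptic with periods $2\Lambda$. By (\ref{rec}), where the line crosses a mirror $\Pi'$ with normal $b$ there is a simple pole with residue $k_{\Pi'}^2/((b\cdot p)(b\cdot a))$. The sum of the residues in a period cell is therefore $\sum_{b\in R_+}c_b/(b\cdot p)$, with constants $c_b$ and $c_a>0$. It does not vanish for generic $p$, a contradiction.

Thus $\A$ is a mirror system and $k$ is admissible. By Lemma \ref{pole}, $\alpha-\alpha_k$ is holomorphic outside a set of codimension two, hence entire. By Lemma \ref{est} and the explicit form of $\alpha_k$, it is bounded away from the mirrors, and it tends to zero as the distance from them grows. By Lemma \ref{liou} it vanishes.
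\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
If 2 holds, apply Theorem \ref{main} to $L/c$ and $c\alpha$. Conversely, let $K$ have degree $d$ in $p$. Take an orbit of $X_L$ on which $L=\ell\neq0$, and let $K_t(u,p)$ be the value of $K$ along it at time $t$. Then
$$
\partial_tK_t=\mathcal TK_t,\qquad \mathcal T=-\alpha^{-1}(p\cdot\partial_u-\ell\,\nabla\alpha\cdot\partial_p).
$$
For the homogeneous parts in $p$ this reads
$$p\cdot\partial_uK_t^{(j)}=\ell\,\nabla\alpha\cdot\partial_pK_t^{(j+2)}-\alpha\,\partial_tK_t^{(j+1)}.$$
By (a) and descending induction on $j$, the $K_t$ span a finite-dimensional space, which is invariant under $\mathcal T$. As $K_t=e^{t\mathcal T}K_0$ is bounded, $\mathcal T$ is diagonalizable on this space, with imaginary eigenvalues.

Let $E$ be an eigenvector with eigenvalue $\lambda\neq0$, and put $c=-\lambda^2/2\ell$. Then $E$ solves the equation $\D E=0$ of the potential $c\alpha$ at $\xi=\xi_0=\lambda/c$. So $\xi^dE(u,\xi_0p/\xi)$ is a homogeneous solution of degree $d$. By the preceding proof, $c\alpha=\alpha_k$ with $k$ admissible and $k\leq d$. Looking at one pole of $\alpha$, we see that the numbers $c$ arising from all orbits form a finite set. Therefore
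$$\prod_c\,(X_L^2+2cL)\;X_LK=0 .$$
This holds where $L\neq0$, trivially in the interior of $\{L=0\}$, and everywhere by continuity.

Apply the factors to $X_LK$ one at a time, and evaluate the last non-zero function at a suitable $(u,p)$. We get $G\not\equiv0$, of the form $X_LG'$, with $X_L^2G=-2cLG$ for one of these $c$. If $X_LG\equiv0$, then $L=0$ on the open set $\{G\neq0\}$, and so $G=X_LG'=0$ there. Hence $X_LG\not\equiv0$.
\end{proof}

\begin{cor}
Let $\alpha$ be meromorphic and positive on $N$. The metric $du\cdot du+d\phi^2/\alpha(u)$ on $N\times\mathbb R/2\pi\mathbb Z$ has a Killing tensor not invariant under $\partial_\phi$ if and only if $\alpha=\alpha_k$ for a weight $k$ with positive rational values.
\end{cor}

\begin{proof}
Take $L=\frac12p_\phi^2$ in Theorem \ref{free}. The possible values of $c$ are the squares of the positive integers $j$, and one may take $G=\cos j\phi$. A weight $k$ has an admissible multiple $jk$ exactly when its values are positive rationals.
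\end{proof}

\section{Superintegrable extensions}\label{cinq}

As in rank one \cite{CDRraz}, rational weights are reached by changing $G$. With $\xi_0=\sqrt{-2L}$, we have $X_L(X_LG\pm\xi_0G)=\pm\xi_0(X_LG\pm\xi_0G)$. Hence
$$
G_j=\frac{(X_LG+\xi_0G)^j-(X_LG-\xi_0G)^j}{2\xi_0}
$$
is a polynomial in $G$, $X_LG$, $L$ satisfying $X_L^2G_j=-2j^2LG_j$. If $X_LG_j$ vanished identically, both powers would vanish where $L\neq0$, and so would $X_LG$. Thus $G_j$ satisfies (\ref{G}) for $L/j^2$. Since $\alpha_kL=\alpha_{jk}L/j^2$, part 2 of Theorem \ref{main} gives a first integral for every positive rational weight.

\begin{teo}\label{super}
Let $\A$ be the arrangement of a finite reflection group $W\subset O(r,\mathbb R)$, let $k$ be a positive rational weight, and let $\omega\geq0$. Suppose that $G$ satisfies (\ref{G}), and that $L$ has $s$ first integrals, $L$ among them, which are independent on a dense set. Then
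$$
H=\tfrac12\,p\cdot p+\tfrac12\,\omega^2\,u\cdot u+\alpha_k(u)L
$$
has $s+2r$ first integrals, polynomial in $p$ and independent on a non-empty open set. In particular, if $M$ is symplectic and $L$ is maximally superintegrable, so is $H$. If $M=T^*Q$ and $G$ and the integrals of $L$ are polynomial in the momenta, so are those of $H$.
\end{teo}

\begin{proof}
Using $G_j$, we may assume that the $k_\Pi$ are even integers. Take $\nu=\xi k$ in (\ref{Y}), and put $X_\omega=X-\omega^2u\cdot\partial_p$ and $Z=u\cdot\mu$. Here $(a\cdot u)\gamma_a'=-\gamma_a$, so $[Z,A]=-B$. Hence
$$X_\omega Z=[Z,A]+Y,\qquad X_\omega Y=[Y,A]-\omega^2Z,$$
and $Y_\pm=Y\pm i\omega Z$ satisfy $X_\omega Y_\pm=[Y_\pm,A]\pm i\omega Y_\pm$.

Define $\Sigma_O^\pm$ by (\ref{S}) with $Y_\pm$ in place of $Y$. As in Proposition \ref{shift},
$$X_\omega\Sigma_O^\pm=\Big(\sum_{a\in O}\gamma_a'\pm i\omega|O|\Big)\Sigma_O^\pm .$$
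So $U=\prod_O(\Sigma_O^+\Sigma_O^-)^{k_O/2}$ satisfies $X_\omega U=-\xi\alpha_kU$. By Lemma \ref{red}, $K=U(G)$ is a first integral, and $X_LK\not\equiv0$.

The remaining integrals are those of the Calogero--Moser system \cite{Wo,CFS}. Let $\phi_1,\dots,\phi_r$ be basic invariants of $W$, of degrees $d_j$. If $\omega\neq0$, let $I_j^\pm$ be the part of $\langle\phi_j,Y_\pm^{d_j}1\rangle$ that is even in $\xi$. Then $X_\omega I_j^\pm=\pm i\omega d_jI_j^\pm$, and $X_\omega$ annihilates
$$I_j^+I_j^-\quad(1\le j\le r),\qquad (I_j^+)^{d_1}(I_1^-)^{d_j}\quad(2\le j\le r).$$
If $\omega=0$, let $I_j$ and $J_j$ be the even parts of $\langle\phi_j,Y^{d_j}1\rangle$ and $\langle\phi_j,ZY^{d_j-1}1\rangle$. Then $XI_j=0$ and $XJ_j=I_j$, and we take the $I_j$ and the $I_1J_j-I_jJ_1$, $j\ge2$.

At $\xi=0$ we have $I_j^\pm=\phi_j(p\pm i\omega u)$, $I_j=\phi_j(p)$ and $J_j=u\cdot\nabla\phi_j(p)/d_j$. So in both cases the $2r-1$ functions are independent in $(u,p)$ at $\xi=0$, and hence for all but finitely many $\xi$. Setting $\xi^2=-2L$, they become first integrals of $H$. Together with the integrals of $L$, they give $s+2r-1$ independent functions annihilated by $X_L$. Where $X_LK\neq0$, the integral $K$ is independent of them.
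\end{proof}

\begin{exm}
Let $L=\frac12p_q^2+(c_1+c_2\cos q)/\sin^2q$ and $G=p_q\sin q$, as in \cite{CDRttw}. Then $X_LG=2L\cos q+c_2$, so (\ref{G}) holds. Therefore
$$
H=\frac12\sum_{i=1}^r(p_i^2+\omega^2u_i^2)+\sum_{i<j}\frac{2k^2}{(u_i-u_j)^2}\Big(\frac12p_q^2+\frac{c_1+c_2\cos q}{\sin^2q}\Big)
$$
is maximally superintegrable, with polynomial integrals, for every $r\ge2$ and every rational $k>0$. For $r=2$, removing the centre of mass gives the TTW system.
\end{exm}

\section{Quantization}\label{sei}

Let $\hat L$ and $\hat G$ be differential operators on a manifold $Q$, and let $\hat X=\frac i\hbar[\hat L,\cdot\,]$. The quantum counterpart of (\ref{G}) is
\begin{equation}\label{qG}
\hat X^2\hat G=-\hat L\hat G-\hat G\hat L+\frac{\hbar^2}4\hat G .
\end{equation}
For $\hat U=\sum_j\hat U_j\xi^j$, with $\hat U_j$ differential operators on $N$, we put $\hat U(\hat G)=\sum_j\hat U_j\,\hat X^j\hat G$. This is a differential operator on $N\times Q$.

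\begin{teo}\label{quant}
Let (\ref{qG}) hold, let $k$ be an admissible weight on a mirror system, and let
\begin{equation}\label{qH}
\hat H=-\frac{\hbar^2}2\Delta_u+\alpha_k\hat L-\frac{\hbar^2}8\sum_{\Pi\in\A}\frac1{x_\Pi^2}.
\end{equation}
Then $[\hat H,\hat U_k(\hat G)]=0$, where $\hat U_k$ is the product of shift operators constructed below. It is polynomial in $\xi$, $\hbar$ and $-i\hbar\partial_u$, and its classical limit is $U_k$.
\end{teo}

\begin{proof}
Put $\epsilon=-i\hbar$. From (\ref{qG}) and $[\hat L,\hat G]=\epsilon\hat X\hat G$ we get
$$2\hat L\hat G=-(\hat X-\epsilon/2)^2\hat G,\qquad 2\hat G\hat L=-(\hat X+\epsilon/2)^2\hat G,$$
and the same holds with $\hat X^j\hat G$ in place of $\hat G$. For a weight $\lambda$, let
$$h(\lambda)=\frac{\epsilon^2}2\Delta_u-\frac12\sum_\Pi\frac{\lambda_\Pi^2-\epsilon^2/4}{x_\Pi^2}.$$
It is then enough to find $\hat U$, polynomial in $\xi$, with
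\begin{equation}\label{int}
h\big(k(\xi-\epsilon/2)\big)\,\hat U=\hat U\,h\big(k(\xi+\epsilon/2)\big).
\end{equation}

With $A,B$ as in (\ref{Y}), the operators
$$\hat Y=\epsilon\,\mu\cdot\partial_u+B,\qquad \mathcal H=\frac{\epsilon^2}2\Delta_u-\frac12\sum_{a\in R_+}\gamma_a^2+\epsilon A$$
commute (cf.\ \cite{BMS}). Indeed,
$$\tfrac12[\Delta_u,B]=\sum_{a\in R_+}\big(\gamma_a'\,a\cdot\partial_u+\tfrac12\gamma_a''\big)(a\cdot\mu)s_a=-[A,\mu\cdot\partial_u],$$
and the two remaining terms cancel by Lemma \ref{lax}.

Define $\hat\Sigma_O(\nu)$ by $\hat\Sigma_O(\nu)\psi=\langle\pi_O,\hat Y^{|O|}\psi\rangle$, for $\psi=\psi(u)$. Let $1_O$ be the indicator of the mirrors with normal in $O$. By (\ref{gam}), $\mathcal H$ acts as $h(\nu+\epsilon/2)$ on functions independent of $\mu$, and as $h(\nu+\epsilon/2-\epsilon1_O)$ on the component along $\pi_O$, up to the same additive constant. Hence
$$h(\lambda-\epsilon1_O)\;\hat\Sigma_O(\lambda-\epsilon/2)=\hat\Sigma_O(\lambda-\epsilon/2)\;h(\lambda).$$
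Since $h(\eta\lambda)=h(\lambda)$, the operator $\hat\Sigma_O(\eta\lambda-\epsilon/2)$ likewise intertwines $h(\lambda)$ with $h(\lambda-\epsilon\eta1_O)$.

Start from $\lambda=k(\xi+\epsilon/2)$. For each $O$, compose $(k_O^++k_O^-)/2$ operators of the first kind and $(k_O^+-k_O^-)/2$ of the second, updating $\lambda$ at each step. The total change of $\lambda$ is $-\epsilon k$, so the product $\hat U_k$ satisfies (\ref{int}). Replacing $\epsilon\partial_u$ by $p$ and setting $\epsilon=0$ gives (\ref{Uk}).
\end{proof}

Now let $L=\frac12g^{ij}p_ip_j+V$ be a natural Hamiltonian on an $n$-dimensional pseudo-Riemannian manifold $(Q,\mathbf g)$, with Laplace--Beltrami operator $\Delta$. For a non-constant function $G$ on $Q$, condition (\ref{G}) amounts to the equations of \cite{CDR11},
\begin{equation}\label{hess}
\nabla_i\nabla_jG+g_{ij}G=0,\qquad \nabla^iV\nabla_iG=2VG .
\end{equation}
The constant in the next statement already appears in the ladder operators of \cite{CR17}.

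\begin{prop}\label{nat}
If (\ref{hess}) holds, then $\hat G=G$ satisfies (\ref{qG}) with
$$\hat L=-\frac{\hbar^2}2\Delta+V+\frac{\hbar^2}8(n-1)^2 .$$
\end{prop}

\begin{proof}
Let $E=\nabla^iG\,\nabla_i$. The first equation (\ref{hess}) gives $\Delta G=-nG$ and $R_{ij}\nabla^jG=(n-1)\nabla_iG$. By Bochner's formula, $[\Delta,E]=-2G\Delta+(n-2)E$. Since $[\hat L,G]=-\hbar^2(E-\frac n2G)$ and $E(V)=2VG$, we find
$$
\hat X^2G=[\hat L,E-\tfrac n2G]=\hbar^2G\Delta-2VG+\hbar^2E-\tfrac{n^2}4\hbar^2G,
$$
$$
-\hat LG-G\hat L=\hbar^2G\Delta-2VG+\hbar^2E-\tfrac{n^2+1}4\hbar^2G .\qedhere
$$
\end{proof}

\begin{cor}
Let (\ref{hess}) hold with $G$ non-constant, and let $k$ be admissible, with $\alpha_k$ real and non-zero on $N$. Let $\tilde\Delta$ be the Laplace--Beltrami operator of $du\cdot du+\mathbf g/\alpha_k$, and let $\rho=|\alpha_k|^{-n/4}$. Then
$$
-\frac{\hbar^2}2\tilde\Delta+\alpha_kV+\hbar^2\mathcal W,\qquad
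\mathcal W=\frac{(n-1)^2}8\,\alpha_k-\frac18\sum_\Pi\frac1{x_\Pi^2}-\frac{\Delta_u\rho}{2\rho},
$$
commutes with the differential operator $\rho^{-1}\hat U_k(G)\rho$, whose classical limit is $U_k(G)$.
\end{cor}

\begin{proof}
We have $\tilde\Delta=\rho^{-1}\circ\Delta_u\circ\rho-(\Delta_u\rho)/\rho+\alpha_k\Delta$. So the operator in the statement is $\rho^{-1}\hat H\rho$, with $\hat H$ as in (\ref{qH}) and $\hat L$ as in Proposition \ref{nat}.
\end{proof}

\begin{rmk}
For $r=1$ and $\alpha_k=m^2/S_\kappa^2(u)$, the correction is
$$\mathcal W=\frac{(n-1)^2(m^2-1)}{8S_\kappa^2(u)}+\frac{\kappa n^2}8 .$$
It is constant exactly when $n=1$ or $m=1$. This agrees with the obstruction to uncorrected Laplace--Beltrami quantization found in \cite{CDR12} for $m=2$, and removes it for every $m$ and $\kappa$. When $G$ depends on the momenta, Theorem \ref{quant} applies whenever $G$ can be quantized to a solution of (\ref{qG}); we do not claim that this is always possible.
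\end{rmk}

\end{document}
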